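# Assumption-free guarantees for permutation tests and the bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-sample permutation test is exact when $P=Q$. When $P\ne Q$, its justification, like that of the bootstrap, rests on regularity conditions. We show that these methods, used without modification, also have a finite-sample guarantee that needs only independent observations. For every statistic and every distribution, a percentile interval with nominal tail probability $\alpha$ misses some nonrandom point with probability at most an explicit power of $\alpha$, up to a constant and a term exponentially small in the sample size. For half-sampling, the error on each side is at most $2\sqrt\alpha$ at every sample size. We then find the exact worst-case exponent as $\alpha\to0$. It is $0.352$ for Efron's bootstrap. It is $0.530$ both for half-sampling and for the permutation test of means, studentized or not, with equal sample sizes. The proofs use a product inequality for random subsamples and a sequential coupling.

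*Key words and phrases:* bootstrap, coupling, directional error, half-sampling, permutation test.

## 1. Introduction

Let $Z=(Z_1,\dots,Z_N)$ be independent observations. The leading case is that of two samples, $X_1,\dots,X_m$ from $P$ and $Y_1,\dots,Y_n$ from $Q$, with $N=m+n$. A resampling method recomputes a statistic on a random modification of the data. Call the result $T^*$, and write $P^*$ and $E^*$ for probability and expectation given $Z$. Put
$$F^*(t)=P^*\{T^*\le t\},\qquad G^*(t)=P^*\{T^*\ge t\}.$$
The method declares the quantity of interest to be above $t$ when $F^*(t)<\alpha$, and below $t$ when $G^*(t)<\alpha$. The values not rejected form the *percentile interval*, of nominal coverage $1-2\alpha$. This describes the methods of Hartigan [9] and Efron [7]. As recalled in Section 3, it also describes the permutation test for a difference of means.

Chung and Romano [5] showed that studentized permutation tests are exact when $P=Q$, and asymptotically valid under $\theta(P)=\theta(Q)$ for asymptotically linear estimators. They were particularly concerned with type 3 errors, in which a test reports a difference in the wrong direction. Their reason for preferring permutation tests to the bootstrap was the finite-sample guarantee. That guarantee, however, stops at $P=Q$. What can be said in finite samples when $P\ne Q$ and nothing else is assumed?

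For a parameter named in advance, often nothing can be said. Bahadur and Savage [3] showed that no nontrivial test of a mean keeps its level over all distributions. But an interval can fail in two ways. It may be reliable about the wrong point, which is bias. Or it may be reliable about no point at all, so that replications of a study contradict each other. The second failure is measured by
$$e_\alpha=\inf_{c\in\mathbb R}\max\bigl[\Pr\{F^*(c)<\alpha\},\ \Pr\{G^*(c)<\alpha\}\bigr].\tag{1.1}$$
We call a nonrandom $c$ that makes both probabilities small a *center*. Since the bootstrap is inconsistent for many statistics, one might expect that a sufficiently irregular statistic keeps $e_\alpha$ large however small $\alpha$ is. We show that this never happens, and we determine how large $e_\alpha$ can be.

Earlier guarantees for these methods restrict the statistic or the distribution.

- Hartigan [9] obtained exact coverage for subsample means under symmetry.
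- Arlot, Blanchard and Roquain [1] gave nonasymptotic resampling bounds for means of Gaussian, symmetric or bounded vectors.
- Romano and Shaikh [17] gave conditions for uniform asymptotic validity.
- Austern and Syrgkanis [2] went beyond asymptotic normality under smoothness conditions.
- The finite-sample bounds of Paul and Kuchibhotla [16] involve a measure of the distance from bootstrap consistency.

The closest earlier result is the HulC of Kuchibhotla, Balakrishnan and Wasserman [12]. They split the data into about $\log_2(1/\alpha)$ disjoint batches and show that the range of the batch estimates covers their median. Assumption-free intervals for a nonrandom point are therefore known to exist. That argument depends on the independence of the batches, and it does not apply to the overlapping resamples used in practice. In a related spirit, Soloff, Barber and Willett [19] proved that bagging stabilizes any algorithm with bounded outputs, a statement about stability and not coverage.

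The goal of this paper is a coverage theorem for the standard methods themselves. The key idea is that each of them ignores every observation with probability bounded away from zero. Two sets of samples that both have appreciable probability then cannot be told apart very accurately from one resample. Section 2 gives the main results, and Section 3 treats permutation tests. Section 4 gives some numerical values, and Section 5 isolates the technical ingredients. All proofs are in the Appendix.

## 2. Assumption-free percentile intervals

The $Z_i$ take values in arbitrary measurable spaces and need not be identically distributed. A *subsample of rate* $\rho\in(0,1)$ is $W=(W_1,\dots,W_N)$, where, independently for each $i$, $W_i=Z_i$ with probability $\rho$ and $W_i$ is a blank symbol $\circ$ otherwise.

We say that $T^*$ has *type* $(\rho,\zeta)$ if, for every value of $Z$, its conditional law is within total variation distance $\zeta$ of that of $T(W,U)$. Here $T$ is some measurable function, and $U$ is a random element independent of $(Z,W)$. In the following examples the statistic is arbitrary, provided it is computed from the resample alone.

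**Example 2.1 (Independent weights).** Give the observations i.i.d. weights that are nonzero with probability $\rho$, and discard those with weight zero. Letting $U$ carry the nonzero weights shows that the type is $(\rho,0)$. Weights equal to 0 or 2 with equal probability give *half-sampling*, of type $(1/2,0)$.

**Example 2.2 (Subsamples of fixed size).** To draw $k$ observations without replacement, take a subsample of rate $\rho=k/N+\delta<1$ and choose $k$ of its entries at random. By Hoeffding's inequality [10], there are too few entries with probability at most $e^{-2N\delta^2}$. So the type is $(k/N+\delta,\ e^{-2N\delta^2})$.

**Example 2.3 (Efron's bootstrap).** Make independent Poisson$(1+\delta)$ numbers of copies of the observations and put all copies in random order. If there are at least $N$ copies, the first $N$ form a bootstrap sample. The Poisson lower tail bound shows that the type is
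$$\bigl(1-e^{-1-\delta},\ e^{-N\delta^2/(2+2\delta)}\bigr)\qquad\text{for every }\delta>0.$$
If several samples are resampled separately at a common rate, the values of $\zeta$ add.

Define
$$a(\rho)=\frac{\log 2}{\log(1/(1-\rho))}\quad(\rho\le 1/2),\qquad a(\rho)=\frac{1-\rho}{\rho}\quad(\rho\ge 1/2).$$

**Theorem 2.1.** *Let $T^*$ have type $(\rho,\zeta)$, let $0<\alpha<1/2$, and put $\eta=[4(\alpha+\zeta)]^{a(\rho)}$. For every measurable set $B$,*
$$\Pr\{P^*(T^*\in B)\le\alpha\}\cdot\Pr\{P^*(T^*\notin B)\le\alpha\}\le\eta.\tag{2.1}$$
*If $T^*$ is real valued, there is a nonrandom $c$ such that*
$$\Pr\{F^*(c)<\alpha\}\le\sqrt\eta\quad\text{and}\quad\Pr\{G^*(c)<\alpha\}\le\sqrt\eta.\tag{2.2}$$

For half-sampling, $\eta=4\alpha$ at every sample size. For Efron's bootstrap, $\eta$ can be taken to approach $(4\alpha)^{1/(e-1)}$ as $N\to\infty$, uniformly over statistics and distributions.

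**Remark 2.1.** Inequality (2.1) has a meaning that does not refer to a center. Suppose two independent studies with the same design test the same value $t$ by half-sampling. The probability that the first is significantly above $t$ and the second significantly below $t$ is at most $4\alpha$.

**Remark 2.2 (Where the center lies).** Taking expectations, (2.2) gives $\Pr\{T^*\le c\}\ge\alpha(1-\sqrt\eta)$, and the same bound holds for $\Pr\{T^*\ge c\}$. Hence, for any $\theta$ and $x$,
$$\Pr\{|T^*-\theta|>x\}<\alpha(1-\sqrt\eta)\quad\Longrightarrow\quad|c-\theta|\le x.$$
So for fixed $\alpha$ the center converges to a parameter whenever $T^*$ does, and at the same rate. In general it depends on $N$ and $\alpha$, and by [3] it cannot always be the population mean.

**Example 2.4 (Rare events).** Let the $Z_i$ be Bernoulli$(\mu/N)$, so that their sum $\nu$ is asymptotically Poisson$(\mu)$. Let $T^*$ indicate whether a subsample of rate $\rho$ contains a one. Then $P^*(T^*=0)=(1-\rho)^\nu$.

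Let $k$ be the least integer with $(1-\rho)^k\le\alpha$, and take $\mu=k/2$. With $B=\{0\}$, the left side of (2.1) converges to a limit of at least
$$e^{-\mu}\cdot e^{-\mu}\mu^k/k!\ \ge\ 2^{-k}/(e\sqrt k).$$
Thus, for $\rho\le1/2$, (2.1) is optimal up to a factor of order $\sqrt{\log(1/\alpha)}$.

The exponent in (2.2) is not optimal. To state the correct one, let
$$\mathrm{kl}(r\|\rho)=r\log\frac r\rho+(1-r)\log\frac{1-r}{1-\rho},$$
and for $0\le r<1$ let
$$b(r)=e^{-1}r^{-r/(1-r)},\qquad H(r)=b(r)-1-\log b(r),$$
with $b(0)=1/e$. Define
$$\gamma(\rho)=\min_{0\le r<\rho}\frac{H(r)}{\mathrm{kl}(r\|\rho)}.\tag{2.3}$$
The function $\gamma$ is continuous and strictly decreasing. Numerically, $\gamma(1/2)\approx0.530$ and $\gamma(1-1/e)\approx0.352$. The minima occur near $r=0.002$ and $r=0.07$, respectively.

**Theorem 2.2.**

(i) *There are universal constants $\delta_0,C_0>0$ with the following property. If $\rho$ is within $\delta_0$ of $1/2$ or of $1-1/e$, $T^*$ has type $(\rho,\zeta)$, and $\varepsilon=\alpha+\zeta\le1/2$, then*
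$$e_\alpha\le\varepsilon^{\gamma(\rho)}\exp\bigl(C_0\sqrt{\log(1/\varepsilon)}\bigr).$$

(ii) *Let $\rho\in(0,1)$. Consider the scheme of Example 2.1, that of Example 2.2 with $k/N\to\rho$, or Efron's bootstrap with $\rho=1-1/e$. For each $\alpha<1/2$ there are a statistic and i.i.d. observations, with law depending on $N$, such that*
$$\liminf_{N\to\infty}e_\alpha\ge C_\rho\,\frac{\alpha^{\gamma(\rho)}}{\sqrt{\log(1/\alpha)}},$$
*where $C_\rho>0$ depends only on $\rho$.*

Take the supremum of $e_\alpha$ over all statistics and all laws of independent data, and then the upper limit as $N\to\infty$. Letting $\delta\to0$ in Examples 2.2 and 2.3 shows that, as $\alpha\to0$, the result is
$$\alpha^{\gamma(1/2)+o(1)}\ \text{ for half-sampling},\qquad \alpha^{\gamma(1-1/e)+o(1)}\ \text{ for Efron's bootstrap}.$$
The statistic in (ii) simply counts rare events. At this level of accuracy, no statistic is worse, however irregular or high dimensional.

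**Remark 2.3 (The best weights).** Weights $\xi\ge0$ reproduce the variance of a sample mean to first order when $E\xi=\operatorname{Var}\xi=1$. In that case $1=(E\xi)^2\le\rho E\xi^2=2\rho$, with equality only for half-sampling. Since $\gamma$ is strictly decreasing, half-sampling has a strictly better worst-case exponent than every other such scheme.

Weights that never vanish, as in the Bayesian bootstrap, give no guarantee. For the statistic of Example 2.4 the interval is then $\{0\}$ or $\{1\}$, each with limiting probability $1/2$ when $\mu=\log2$.

**Remark 2.4 (The cost of assuming nothing).** By Theorem 2.2, error $\alpha$ is guaranteed by using the nominal value $\alpha^{1/\gamma+o(1)}$. When the resampling distribution is approximately normal, this lengthens the interval by a factor that tends to $\gamma^{-1/2}$ as $\alpha\to0$. The factor is about $1.37$ for half-sampling and $1.69$ for the bootstrap.

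## 3. Permutation tests and other generalizations

### 3.1. Difference of means

To test a shift $t$, apply the permutation test based on the difference of means to $X_1-t,\dots,X_m-t$ and $Y_1,\dots,Y_n$. Let $F^\pi(t)$ be the proportion of permutations giving a value at least as large as the observed one. Let $G^\pi(t)$ be the proportion giving a value at most as large. Define $e^\pi_\alpha$ by (1.1), with these $p$-values in place of $F^*$ and $G^*$.

A random permutation exchanges a set $I$ of the $X$'s with a set $J$ of the $Y$'s, of common size $K$. This does not decrease the statistic exactly when $K=0$ or $\bar X_I-\bar Y_J\le t$. The identity is classical; see Gabriel and Hall [8]. Thus
$$F^\pi\ge F^*\quad\text{and}\quad G^\pi\ge G^*\qquad\text{for }T^*=\bar X_I-\bar Y_J,\tag{3.1}$$
where $T^*=0$ if $K=0$. The permutation test is therefore a subsampling method, whether or not $P=Q$.

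When $m=n$, the studentized test of Janssen [11] and Chung and Romano [5] has the same $p$-values. Indeed, if $D$ is the difference of means, then $(n-1)(S_X^2+S_Y^2)+nD^2/2$ is invariant under permutations. So the studentized statistic is an increasing function of $D$ over the permutations.

**Theorem 3.1.** *Let $P$ and $Q$ be arbitrary distributions on $\mathbb R$, and let $m\le n$. For $0<\delta<m/N$, put*
$$\eta=\bigl(4\alpha+8e^{-m\delta^2}\bigr)^{(m-N\delta)/(n+N\delta)}.$$
*Then $\Pr\{F^\pi(t)\le\alpha\}\Pr\{G^\pi(t)\le\alpha\}\le\eta$ for every $t$, and $e^\pi_\alpha\le\sqrt\eta$. Moreover, for $m=n$, as $\alpha\to0$,*
$$\limsup_{n\to\infty}\,\sup_{P,Q}\,e^\pi_\alpha=\alpha^{\gamma(1/2)+o(1)}.$$

With equal sample sizes, $\eta$ can be taken to approach $4\alpha$. Every pair $(P,Q)$, even one without moments, thus has a direction such that the test reports the opposite direction with probability at most about $2\sqrt\alpha$. The last assertion shows that the difference of means is already a worst-case statistic.

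### 3.2. General parameters

Let $\hat\theta$ be an estimator of a parameter $\theta(\cdot)$, defined for every sample size. Let $\phi$ be the one-sided level $\alpha$ permutation test based on
$$S=\frac{\hat\theta(X)-\hat\theta(Y)}{\sqrt{\hat\sigma^2(X)/m+\hat\sigma^2(Y)/n}}.$$
By *the regular case* we mean the hypotheses of Theorem 2.2 of [5]:

- $m/N=p+O(N^{-1/2})$, with $0<p<1$.
- Under each of $R=P$, $R=Q$ and $R=pP+(1-p)Q$, the estimator is asymptotically linear. Its influence function $f_R$ has mean zero and variance $\sigma^2(R)\in(0,\infty)$, and $\hat\sigma$ is consistent for $\sigma(R)$.

That theorem states that the permutation distribution of $S$ then converges in probability to the standard normal law.

Draw a half-sample of all the data, and let $T^*$ be the difference of the two estimates computed from it. Set $T^*=0$ if either group is empty. Define $\psi=\phi\cdot I\{F^*(0)<\alpha\}$.

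**Theorem 3.2.**

(i) *If $P=Q$, then $E\psi\le\alpha$.*

(ii) *For all $P,Q,m,n$ and every estimator, there is a center $c$ satisfying (2.2) with $\eta=4\alpha$. If $c\le0$, then $E\psi\le2\sqrt\alpha$. If $c\ge0$, the same bound holds for the corresponding test in the opposite direction.*

(iii) *In the regular case, $\Pr\{\psi\ne\phi\}\to0$ when $\theta(P)=\theta(Q)$, and hence also under contiguous alternatives.*

So a finite-sample bound on directional errors can be added to the studentized permutation test, for any sample sizes, with no loss of local asymptotic power.

### 3.3. Discrete decisions

The bootstrap is also used to assess support for a selected model or a phylogenetic tree.

**Corollary 3.1.** *In Theorem 2.1, suppose $T^*$ takes countably many values. There is a nonrandom value $s_0$ such that*
$$\Pr\{P^*(T^*=s)\ge1-\alpha\text{ for some }s\ne s_0\}\le2\sqrt\eta.$$

The bound does not depend on the number of possible decisions.

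## 4. Numerical results

Table 1 brackets the worst-case value of $e_\alpha$ for half-sampling in large samples. The upper bound is $2\sqrt\alpha$.

The lower bound comes from Example 2.4. Any $c\ne0$ is missed when $\nu=0$, and $c=0$ is missed when $\nu\ge k$, provided $2^{-k}<\alpha$. The entries are the smaller of these two Poisson probabilities. No simulation is involved.

**Table 1.** *Bounds on the worst-case one-sided error of half-sampling*

| $\alpha$ | $k$ | $\mu$ | Lower bound | Upper bound |
|---|---|---|---|---|
| 0.025 | 6 | 2.77 | 0.062 | 0.317 |
| 0.005 | 8 | 3.55 | 0.028 | 0.142 |
| 0.001 | 10 | 4.33 | 0.013 | 0.064 |

The choice $\alpha=1/6400$ guarantees two-sided coverage of 95% for a center at every sample size. Under approximate normality, this interval is $1.84$ times as long as the usual one.

## 5. Three technical ingredients

### 5.1. A product inequality

For a positive random variable $V$, write $\|V\|_{-a}=(EV^{-a})^{-1/a}$.

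**Lemma 5.1.** *Let $W$ be a subsample of rate $\rho$, and let $a=a(\rho)$. If $g_1$ and $g_2$ are positive bounded measurable functions with $g_1g_2\ge1$, then*
$$\|E^*g_1(W)\|_{-a}\,\|E^*g_2(W)\|_{-a}\ge1.$$

The form of this inequality resembles Maurey's property $(\tau)$ [14]. The induction that proves it is the one used for reverse hypercontractivity by Borell [4], and on general product spaces by Mossel, Oleszkiewicz and Sen [15].

### 5.2. A problem for one observation

Suppose an observation has density $p$ in one experiment and $q$ in another. We want to reveal it with the same subdensity $w\le\min(p,q)$ in both, while each revealing probability, $w/p$ and $w/q$, stays near $\rho$. For $p,q\ge0$ and a weight $\kappa\in(0,1)$, put
$$v=\kappa q+(1-\kappa)p,\qquad J(p,q)=\kappa q\log\frac qv+(1-\kappa)p\log\frac pv.$$
Terms with a zero coefficient are read as zero.

**Lemma 5.2.** *There is $\delta_0>0$ such that the following holds whenever $\rho$ is within $\delta_0$ of $1/2$ or $1-1/e$. There are $\kappa\in[1/2,1-1/e]$ and a symmetric measurable function $w$, with $0\le w(p,q)\le\min(p,q)$, such that for all $p,q\ge0$,*
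$$p\,\mathrm{kl}\bigl(w(p,q)/p\,\|\,\rho\bigr)\le J(p,q)/\gamma(\rho).\tag{5.1}$$

The function $H$ enters as the maximum of $J(1,r)$ over $\kappa$. This maximum is the capacity of a Poisson channel with intensities between $r$ and 1; see Davis [6].

### 5.3. A coupling construction

We generate two samples, each conditioned to lie in a given set, together with one subsample common to both. The construction proceeds coordinate by coordinate, in the manner of Marton [13]. Viewed from either sample, the common subsample is not too far from a true subsample of rate $\rho$. This gives the following bound.

**Lemma 5.3.** *Let $\rho$ be as in Lemma 5.2, let $g$ be measurable with values in $[0,1]$, and put $f(Z)=E^*g(W)$. For $0<\varepsilon\le1/2$,*
$$\min\bigl[\Pr\{f\le\varepsilon\},\Pr\{f\ge1-\varepsilon\}\bigr]\le\varepsilon^{\gamma(\rho)}\exp\bigl(C_0\sqrt{\log(1/\varepsilon)}\bigr).$$

## 6. Conclusion

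For independent data, the percentile bootstrap, half-sampling and the permutation test of means always give confidence intervals for some nonrandom point, at a level controlled by the nominal one. Regularity conditions are needed for two further purposes: to identify that point with a given parameter, and to improve the error from $\alpha^\gamma$ to $\alpha$.

Three questions are left open. First, the exponent $\gamma(\rho)$ is proved exact only near $\rho=1/2$ and $\rho=1-1/e$. At other rates, the true exponent is only known to lie between $a(\rho)/2$ and $\gamma(\rho)$. Second, the worst case at a fixed level is only bracketed, as in Table 1. Third, for unequal sample sizes, the studentized permutation test is covered only after the modification in Section 3.2.

## Appendix: Proofs

**Proof of Lemma 5.1.** We first show that, for $x>0$,
$$(1-\rho+\rho x)^{-a}+(1-\rho+\rho/x)^{-a}\le2.\tag{A.1}$$
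By symmetry, take $x=(1+y)/(1-y)$ with $0\le y<1$, and put $\beta=2\rho-1$. The left side becomes
$$M(y)=\Bigl(\frac{1-y}{1+\beta y}\Bigr)^a+\Bigl(\frac{1+y}{1-\beta y}\Bigr)^a,\qquad M(0)=2.$$
Differentiation shows that $M'(y)$ has the sign of
$$u(y)=(a-1)\operatorname{artanh}y+(a+1)\operatorname{artanh}(\beta y).$$

If $\rho\ge1/2$, then $(1-a)/(1+a)=\beta$. Convexity of artanh on $[0,1)$ gives $u\le0$, so $M\le2$.

If $\rho<1/2$, then $\beta<0$, and
$$(1-y^2)u'(y)=a-1+(a+1)\beta\,\frac{1-y^2}{1-\beta^2y^2}$$
is increasing in $y$. Since $u(0)=0$, the function $u$ changes sign at most once, from negative to positive. So $M$ is largest at an endpoint, and $M(1)=(1-\rho)^{-a}=2$. This proves (A.1).

Now let $N=1$. By monotonicity and scaling, we may assume that $g_2=1/g_1$ and $g_1(\circ)=1$. Then (A.1) gives $E(E^*g_1)^{-a}+E(E^*g_2)^{-a}\le2$. The product of the two expectations is therefore at most 1, which is the claim.

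For general $N$, let $h_j(w_1)=\|E^*g_j(w_1,W_2,\dots,W_N)\|_{-a}$. By induction, $h_1h_2\ge1$. The reverse Minkowski inequality, applied in $Z_2,\dots,Z_N$ with $Z_1$ fixed, gives
$$\|E^*g_j(W)\|_{-a}\ge\|\rho h_j(Z_1)+(1-\rho)h_j(\circ)\|_{-a}.$$
The case $N=1$ finishes the proof. ∎

**Proof of Theorem 2.1.** Put $\varepsilon=\alpha+\zeta$, $g(w)=\Pr\{T(w,U)\in B\}$ and $f=E^*g(W)$. The two events in (2.1) are contained in $\{f\le\varepsilon\}$ and $\{f\ge1-\varepsilon\}$. Let
$$g_1=\varepsilon^{-1/2}g+\varepsilon^{1/2}(1-g),\qquad g_2=\varepsilon^{1/2}g+\varepsilon^{-1/2}(1-g).$$
By Cauchy–Schwarz, $g_1g_2\ge1$. On the first event $E^*g_1\le2\sqrt\varepsilon$, and on the second $E^*g_2\le2\sqrt\varepsilon$. Markov's inequality for $(E^*g_j)^{-a}$, together with Lemma 5.1, gives (2.1).

For (2.2), put $R_1(t)=\Pr\{F^*(t)<\alpha\}$ and $R_2(t)=\Pr\{G^*(t)<\alpha\}$. We use the following fact.

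(∗) *If $0<\tau<1$ and $\min\{R_1(t),R_2(t)\}\le\tau$ for all $t$, then some $c$ has $R_1(c)\le\tau$ and $R_2(c)\le\tau$.*

Indeed, $R_1$ is right continuous and decreases from 1 to 0, and $R_2$ is left continuous. Let $c=\inf\{t:R_1(t)\le\tau\}$. Then $R_1(c)\le\tau$. For $t<c$ we have $R_1(t)>\tau$, so $R_2(t)\le\tau$. Hence $R_2(c)\le\tau$.

Taking $B=(-\infty,t]$ in (2.1) gives $R_1(t)R_2(t)\le\eta$. If $\eta<1$, apply (∗) with $\tau=\sqrt\eta$. Otherwise there is nothing to prove. ∎

**Proof of Lemma 5.2.** Write $C=1/\gamma(\rho)$ and $L=\log(1/(1-\rho))$. For $0\le r\le1$, put
$$v_\kappa(r)=1-\kappa+\kappa r,\qquad J_\kappa(r)=\kappa r\log r-v_\kappa(r)\log v_\kappa(r).$$
Then
$$J_\kappa(1)=J_\kappa'(1)=0,\qquad J_\kappa''(r)=\frac{\kappa(1-\kappa)}{r\,v_\kappa(r)}.\tag{A.2}$$
The function $J$ is homogeneous of degree one, with $J(1,r)=J_\kappa(r)$ and $J(r,1)=J_{1-\kappa}(r)$. It therefore suffices to find $\kappa$ and a measurable $w=w(r)\in[0,r]$ such that
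$$c_0(r):=\mathrm{kl}(w\|\rho)\le CJ_\kappa(r),\qquad c_1(r):=r\,\mathrm{kl}(w/r\|\rho)\le CJ_{1-\kappa}(r).\tag{A.3}$$
We then take $w(p,q)=w(q,p)=p\,w(q/p)$ for $q\le p$, with $w(0,0)=0$.

*Step 1: choice of $\kappa$.* For $r<1$, $J_\kappa(r)$ is concave in $\kappa$. It is largest when $v_\kappa(r)=b(r)$, where it equals $H(r)$.

Now $b(r)=\exp\int_0^1\log(1-s+sr)\,ds$ is a geometric mean of affine functions of $r$. It is therefore concave and at most $(1+r)/2$. Since $b(0)=1/e$ and $b(1)=1$, the maximizer $\kappa=(1-b(r))/(1-r)$ lies in $[1/2,1-1/e]$.

The ratio $\mathrm{kl}(r\|\rho)/J_\kappa(r)$ is continuous on $[0,\rho]\times[1/2,1-1/e]$ and quasiconvex in $\kappa$. It is also quasiconcave in $r$. To see this, fix $x>0$ and put $V(r)=xJ_\kappa(r)-\mathrm{kl}(r\|\rho)$. The sign of $V''$ is that of $x\kappa(1-\kappa)(1-r)-v_\kappa(r)$, which decreases in $r$. So $V$ is first convex and then concave, and $V(\rho)>0$.

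Suppose $V(r')\le0<V(r'')$ with $r'<r''\le\rho$. Then $V$ stays positive to the right of $r''$ on the convex part. On the remaining concave part it is positive at both ends, and hence throughout. Thus $\{r\in[0,\rho]:V(r)\le0\}$ is an interval, as required.

Sion's minimax theorem [18] says that the minimum and maximum of such a function may be interchanged. By (2.3), we obtain $\kappa\in[1/2,1-1/e]$ with
$$\mathrm{kl}(r\|\rho)\le CJ_\kappa(r)\qquad(0\le r\le\rho).\tag{A.4}$$

*Step 2: a common lower bound.* At $r=0$, (A.4) reads $L\le C(1-\kappa)\log(1/(1-\kappa))$. The function $\kappa/\log(1/(1-\kappa))$ is decreasing, so
$$C\kappa(1-\kappa)\ge A:=(1-1/e)L.$$
Both $\kappa$ and $1-\kappa$ are at least $1/e$. Write $v_0=v_{1/e}$ and $\Lambda=eL\,J_{1/e}$, so that $\Lambda''=A/(rv_0)$. Comparing second derivatives in (A.2) gives
$$CJ_\kappa\ge\Lambda\quad\text{and}\quad CJ_{1-\kappa}\ge\Lambda\qquad\text{on }[0,1].$$
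The function $\Lambda$ is convex and decreasing. It lies above its tangent at $1/2$,
$$\Lambda_0(r)=L\bigl[0.10432\ldots+0.4898\ldots\,(1/2-r)\bigr].$$

*Step 3: choice of $w$.* Let $w$ be the piecewise linear function through $(0,0)$, $(r_1,r_1)$, $(1/2,w_2)$ and $(1,\rho)$. Its last slope is $k=2(\rho-w_2)$. The values of $r_1$ and $w_2$, and the three numerical inequalities we need, are as follows. Left sides are rounded up and right sides down.

| | $\rho=1/2$ | $\rho=1-1/e$ |
|---|---|---|
| $r_1,\ w_2$ | $0.23,\ 0.35$ | $0.35,\ 0.45$ |
| $\max_j c_j(r_1)<\Lambda_0(r_1)$ | $0.160<0.163$ | $0.164<0.177$ |
| $\max_j c_j(1/2)<\Lambda(1/2)$ | $0.046<0.072$ | $0.094<0.104$ |
| $k^2<A\rho(1-\rho)$ | $0.090<0.109$ | $0.133<0.146$ |

In both cases $0<k<\rho$ and $r_1<\rho$. All these inequalities are strict and continuous in $\rho$, so they persist for nearby $\rho$. This defines $\delta_0$. We now check (A.3) on each piece.

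On $[0,r_1]$ we have $w=r$, so the bound on $c_0$ is (A.4). Also $c_1(r)=r\log(1/\rho)\le c_1(r_1)\le\Lambda(r_1)\le\Lambda(r)$.

On $[r_1,1/2]$, both $c_0$ and $c_1$ are convex, by joint convexity of relative entropy. They lie below $\Lambda_0$ at both ends, and hence below $\Lambda$ throughout.

On $[1/2,1]$ we have $w=(\rho-k)+kr$. Both $c_0$ and $c_1$ vanish at $r=1$, together with their first derivatives. Direct differentiation gives
$$\frac{c_0''}{\Lambda''}=\frac{k^2\,r\,v_0}{A\,w(1-w)},\qquad\frac{c_1''}{\Lambda''}=\frac{(\rho-k)^2\,v_0}{A\,w(r-w)}.$$

The first ratio is increasing, since $r/w$, $v_0$ and $1/(1-w)$ are. It is below 1 at $r=1$, so $c_0\le\Lambda$.

The second ratio is decreasing, since $1/w$ and $v_0/(r-w)$ are. Hence $\Lambda-c_1$ is first concave and then convex. On the convex part it is nonnegative, because it vanishes to first order at 1. On the concave part it is nonnegative at both ends, and hence throughout. This proves (A.3). ∎

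**Proof of Lemma 5.3.** Let $E_0=\{f\le\varepsilon\}$ and $E_1=\{f\ge1-\varepsilon\}$. We may assume both have positive probability. Put $D=\max_j\log(1/\Pr(E_j))$ and $C=1/\gamma(\rho)$. The constants $C_1,C_2,\dots$ are universal, and $P_i$ denotes the law of the $i$th observation.

*Step 1: the coupling.* We construct $(V,V',\tilde W)$ sequentially. Let $\mathcal F_i$ be generated by the first $i$ coordinates of all three. Given $\mathcal F_{i-1}$, define two densities with respect to $P_i$:
$$p_i(z)=\frac{\Pr(E_0\mid V_1,\dots,V_{i-1},z)}{\Pr(E_0\mid V_1,\dots,V_{i-1})},\qquad q_i(z)=\frac{\Pr(E_1\mid V'_1,\dots,V'_{i-1},z)}{\Pr(E_1\mid V'_1,\dots,V'_{i-1})}.$$
Here the conditional probabilities are computed under the original product law, with the initial coordinates of $Z$ fixed at the values shown. Let $w_i=w(p_i,q_i)$.

With probability $\int w_i\,dP_i$, draw one point with density proportional to $w_i$, and set $V_i$, $V_i'$ and $\tilde W_i$ equal to it. Otherwise set $\tilde W_i=\circ$, and draw $V_i$ and $V_i'$ independently, with densities proportional to $p_i-w_i$ and $q_i-w_i$.

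Given $\mathcal F_{i-1}$, the variables $V_i$ and $V_i'$ then have densities $p_i$ and $q_i$. So $V$ has the law of $Z$ given $E_0$, and $V'$ has the law of $Z$ given $E_1$.

*Step 2: change of measure.* Let $s_i=(w_i/p_i)(V_i)$. This is the probability that $\tilde W_i\ne\circ$, given $\mathcal F_{i-1}$ and $V_i$. Define
$$\ell_i=\log\frac{s_i}{\rho}\ \text{ if }\tilde W_i\ne\circ,\qquad\ell_i=\log\frac{1-s_i}{1-\rho}\ \text{ otherwise}.$$
For any $h\ge0$,
$$E[h(V_i,\tilde W_i)e^{-\ell_i}\mid\mathcal F_{i-1}]\le\int[\rho h(z,z)+(1-\rho)h(z,\circ)]\,p_i(z)\,dP_i(z).$$
Since $p_i$ depends only on $V_1,\dots,V_{i-1}$, backward induction gives $E[g(\tilde W)e^{-\sum\ell_i}]\le Ef(V)\le\varepsilon$. Hence, for every $t$,
$$Eg(\tilde W)\le\varepsilon e^t+\Pr\Bigl\{\sum\ell_i>t\Bigr\}.\tag{A.5}$$

*Step 3: the size of $\sum\ell_i$.* Put $v_i=\kappa q_i+(1-\kappa)p_i$, and
$$j_i=\kappa\log\frac{q_i}{v_i}(V_i')+(1-\kappa)\log\frac{p_i}{v_i}(V_i),$$
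$$d_i=\kappa\log v_i(V_i')+(1-\kappa)\log v_i(V_i).$$
The products of the $p_i(V_i)$ and of the $q_i(V_i')$ telescope, so almost surely
$$\sum(j_i+d_i)=\kappa\log\frac1{\Pr(E_1)}+(1-\kappa)\log\frac1{\Pr(E_0)}\le D.$$
By the arithmetic–geometric mean inequality,
$$E[e^{-d_i}\mid\mathcal F_{i-1}]\le\int_{v_i>0}\frac{\kappa q_i+(1-\kappa)p_i}{v_i}\,dP_i\le1.$$
Therefore
$$E\exp\Bigl(\sum j_i\Bigr)\le e^D.\tag{A.6}$$

Let $\bar\ell_i$ and $\bar j_i$ be the conditional means of $\ell_i$ and $j_i$ given $\mathcal F_{i-1}$. Then
$$\bar\ell_i=\int p_i\,\mathrm{kl}(w_i/p_i\|\rho)\,dP_i,\qquad\bar j_i=\int J(p_i,q_i)\,dP_i.$$
By (5.1), $\bar\ell_i\le C\bar j_i$.

For $x$ in a bounded subset of $[0,\infty)$, we have $x\log^2x\le C_1(x\log x-x+1)$. The ratios $s_i/\rho$, $(1-s_i)/(1-\rho)$, $p_i/v_i$ and $q_i/v_i$ are bounded by a universal constant. Applying this inequality to them, and using convexity of the square for $j_i$, gives
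$$E[\ell_i^2\mid\mathcal F_{i-1}]\le C_1\bar\ell_i,\qquad E[j_i^2\mid\mathcal F_{i-1}]\le C_1\bar j_i.$$
By (A.6) and Jensen's inequality, $E\sum\bar j_i\le D$. So the martingale sum
$$M=\sum\bigl[(\ell_i-\bar\ell_i)-C(j_i-\bar j_i)\bigr]$$
has variance at most $C_2D$.

Finally, $\sum\ell_i\le C\sum j_i+M$. Apply Markov's inequality to (A.6) and Chebyshev's inequality to $M$. This shows that the probability in (A.5) is at most $1/4$ for $t=CD+C_3(1+\sqrt D)$.

*Step 4: conclusion.* We have shown that $Eg(\tilde W)\le\varepsilon e^t+1/4$. Since $w$ is symmetric, exchanging $(E_0,V,g)$ with $(E_1,V',1-g)$ leaves the coupling unchanged. So also $E[1-g(\tilde W)]\le\varepsilon e^t+1/4$. Adding the two bounds gives $\varepsilon e^t\ge1/4$, that is,
$$\log(1/\varepsilon)\le CD+C_4(1+\sqrt D).$$
It follows that $D\ge\gamma(\rho)\log(1/\varepsilon)-C_0\sqrt{\log(1/\varepsilon)}$, which is the claim. ∎

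**Proof of Theorem 2.2.** For (i), apply Lemma 5.3 with $g(w)=\Pr\{T(w,U)\le t\}$ for each $t$. This bounds $\min\{R_1(t),R_2(t)\}$, and (∗) gives the result.

For (ii), let $r<\rho$ attain the minimum in (2.3), and write $b=b(r)$. Let $M$ be the least integer with $e^{-M\,\mathrm{kl}(r\|\rho)}<\alpha$, and put $k_0=\lfloor rM\rfloor$. Let each $Z_i$ be uniform on $(0,1)$ with probability $bM/N$, and zero otherwise. The number $\nu$ of nonzero observations is asymptotically Poisson$(bM)$.

Let the statistic be the number of distinct nonzero values in the resample. For each of the three schemes, its conditional law given $\nu$ tends to Binomial$(\nu,\rho)$. There are two cases for a proposed center $c$.

- If $c>k_0$, then $G^*(c)=0$ on the event $\{\nu=k_0\}$.
- If $c\le k_0$, then on $\{\nu=M\}$ we have $F^*(c)\le F^*(k_0)$. By Chernoff's bound, this tends to a limit of at most $e^{-M\,\mathrm{kl}(r\|\rho)}<\alpha$.

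Thus $\liminf e_\alpha$ is at least the smaller of the Poisson$(bM)$ probabilities of $k_0$ and $M$.

The definition of $b$ gives $r\log(r/b)-r+b=b-1-\log b=H(r)$. By Stirling's formula, both probabilities are therefore at least a constant, depending only on $\rho$, times $e^{-MH(r)}/\sqrt M$. Since $M\le1+\log(1/\alpha)/\mathrm{kl}(r\|\rho)$, the result follows. ∎

**Proof of Theorem 3.1.** The variable $K$ is hypergeometric with mean $mn/N$. Given $K$, the sets $I$ and $J$ are independent and uniformly distributed.

Take a subsample of rate $\rho=n/N+\delta$, and draw $K$ independently of it. If both groups retain at least $K$ observations, choose $I$ and $J$ uniformly from those retained. Since $m\le n$, this fails with probability at most
$$2\Pr\{\mathrm{Binomial}(m,\rho)<K\}\le2e^{-m\delta^2}.$$
Here we used Hoeffding's bound $Ee^{s(V-EV)}\le e^{ms^2/8}$, which holds when $V$ counts successes in $m$ draws with or without replacement [10].

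So $T^*$ in (3.1) has type $(n/N+\delta,\ 2e^{-m\delta^2})$, and Theorem 2.1 gives the explicit bounds. For $m=n$, apply Theorem 2.2(i), and let $n\to\infty$ and then $\delta\to0$. This gives the upper bound in the last assertion.

For the lower bound, take $\rho=1/2$ and choose $b$, $M$ and $k_0$ as in the preceding proof. Let $X_i$ be Bernoulli$(bM/n)$, let $Y_j=0$, and let $\nu=\sum X_i$. Since $K/n\to1/2$ in probability, the conditional law of $nT^*/2$ given $\nu$ tends to Binomial$(\nu,1/2)$.

Put $t_n=(2k_0+1)/n$. On $\{\nu=k_0\}$, we have $G^\pi(t_n)\to0$. On $\{\nu=M\}$, $F^\pi(t_n)$ tends to a limit below $\alpha$. By monotonicity, for large $n$ every $c$ is rejected on one of these two events. The same Poisson estimate completes the proof. ∎

**Proof of Theorem 3.2.** Part (i) follows from $\psi\le\phi$. Part (ii) follows from Theorem 2.1, since $F^*(0)\ge F^*(c)$ when $c\le0$, and $G^*(0)\ge G^*(c)$ when $c\ge0$.

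For (iii), let $\epsilon_i=1$ if $Z_i$ is retained and $\epsilon_i=-1$ otherwise. Put
$$A=\sqrt N\Bigl[\frac1m\sum_i f_P(X_i)-\frac1n\sum_j f_Q(Y_j)\Bigr],$$
and let $A^*$ be the same expression with each term multiplied by its sign.

Given the signs, the retained observations are i.i.d. samples from $P$ and $Q$. Their sizes are $(m/2)(1+o_P(1))$ and $(n/2)(1+o_P(1))$. Asymptotic linearity and $\theta(P)=\theta(Q)$ therefore give
$$\sqrt N\,T^*=A+A^*+o_P(1).$$

Let $\tau^2=\sigma^2(P)/p+\sigma^2(Q)/(1-p)$. By the law of large numbers and Lindeberg's theorem, the conditional law of $A^*$ given $Z$ converges in probability to $N(0,\tau^2)$. Hence $F^*(0)=\Phi(-A/\tau)+o_P(1)$.

Also $S=A/\tau+o_P(1)$ is asymptotically standard normal. By [5], the permutation critical value tends to $\Phi^{-1}(1-\alpha)$ in probability. It follows that $\Pr\{\phi>0,\ F^*(0)\ge\alpha\}\to0$. ∎

**Proof of Corollary 3.1.** Let $\pi_s=\Pr\{P^*(T^*=s)\ge1-\alpha\}$. These events are disjoint, because $\alpha<1/2$. Write $\pi(B)=\sum_{s\in B}\pi_s$. By (2.1), $\pi(B)\pi(B^c)\le\eta$ for every $B$.

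Let $s_0$ maximize $\pi_s$, and let $\bar\pi=\sum_s\pi_s$. Average the last inequality over a random set $B$ that contains each $s$ independently with probability $1/2$. This gives
$$4\eta\ge\bar\pi^2-\sum_s\pi_s^2\ge\bar\pi(\bar\pi-\pi_{s_0})\ge(\bar\pi-\pi_{s_0})^2.\qquad∎$$
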